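\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kkk}{\mathbf k}
\newcommand{\zC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Sch}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The factor and plank problems for $p>2$]{The factor and plank problems for polynomials on $C^*$-algebras and on $L_p$ spaces with $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $C^*$-algebra, or a complex $L_p(\mu)$ space or Schatten class $\Sch_p$ with $2\le p\le\infty$. We prove that a product of $n$ norm one polynomials of degree $k$ on $X$ has norm at least $(2n+2\sqrt n)^{-nk/2}$, and we give the corresponding bound for distinct degrees. Thus the factor problem has the Hilbert space order of growth for all $p\ge2$, uniformly in $p$. The term $2n$ is optimal for $\Sch_\infty$. We also solve the polynomial plank problem on these spaces up to a universal constant $c>0$: if $P_1,\dots,P_n$ have norm one and $\sum a_j^2\le c$, then some point $x$ of the unit ball satisfies $|P_j(x)|\ge a_j^{\deg P_j}$ for every $j$.
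\end{abstract}

\maketitle

\section*{Introduction}

The \emph{factor problem} asks how small the product of several polynomials can be when the size of each factor is known. For a complex Banach space $X$, we write $M(X,k_1,\dots,k_n)$ for the largest $M$ such that
\begin{equation}\label{factor}
\|P_1\cdots P_n\|\ge M\,\|P_1\|\cdots\|P_n\|
\end{equation}
whenever $P_1,\dots,P_n$ are homogeneous polynomials on $X$ of degrees $k_1,\dots,k_n$. All our polynomials are continuous, scalar valued and nonconstant. A $k$-homogeneous polynomial is the restriction to the diagonal of a $k$-linear form, a general polynomial is a finite sum of homogeneous ones and a constant, and $\|P\|$ is the supremum of $|P|$ on the closed unit ball $B_X$. Throughout, we put
\[
\kkk=k_1+\dots+k_n,\qquad M_2=\sqrt{\frac{k_1^{k_1}\cdots k_n^{k_n}}{\kkk^{\kkk}}},\qquad \sigma=\frac{\sqrt{k_1^2+\dots+k_n^2}}{\kkk}\le 1.
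\]
For equal degrees, $M_2=n^{-\kkk/2}$ and $\sigma=1/\sqrt n$.

C.~Ben\'itez, Y.~Sarantopoulos and A.~Tonge \cite{BST} showed that \eqref{factor} holds in every complex Banach space with $M=M_2^2$, which is optimal for $\ell_1$. D.~Pinasco \cite{P} found that the best constant for $\ell_2$ is $M_2$. (For linear forms on real Hilbert spaces, see the recent work \cite{MO}.) D.~Carando, D.~Pinasco and J.~T.~Rodr\'iguez \cite{CPR} then obtained the best constant $M_2^{2/p}$ for $L_p(\mu)$ and for the Schatten classes $\Sch_p$ when $1\le p\le2$. For $2<p\le\infty$ and dimension at least $n$, they proved that
\begin{equation}\label{old}
n^{(\frac1p-\frac12)\kkk}\,M_2\le M(L_p(\mu),k_1,\dots,k_n)\le M_2 .
\end{equation}
This leaves the order of growth undetermined. For $p=\infty$ and equal degrees, the two ends of \eqref{old} are the constants of $\ell_1$ and of $\ell_2$.

We show that the upper end gives the true order. If $X$ is a $C^*$-algebra, or one of the spaces $L_p(\mu)$ and $\Sch_p$ with $2\le p\le\infty$, then \eqref{factor} holds with
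\begin{equation}\label{new}
M=(2+2\sigma)^{-\kkk/2}\,M_2,
\end{equation}
even for polynomials which are not homogeneous. As $\sigma\to0$, the loss per degree in \eqref{new} tends to $1/\sqrt2$, and this cannot be improved. Indeed, we obtain
\begin{equation}\label{limit}
\lim_{\sigma\to0}\left(\frac{M(\Sch_p,k_1,\dots,k_n)}{M_2}\right)^{1/\kkk}=2^{\frac1p-\frac12}\qquad\text{for $p=\infty$ and for $2\le p\le4$.}
\end{equation}

A more demanding question is the \emph{polynomial plank problem}: for which numbers $a_j\ge0$ can one always find $x\in B_X$ with
\begin{equation}\label{plank}
|P_j(x)|\ge a_j^{k_j}\|P_j\|\qquad\text{for every } j=1,\dots,n\,?
\end{equation}
For linear forms, K.~Ball proved that $\sum a_j<1$ suffices in every Banach space \cite{B1}, and that $\sum a_j^2\le1$ suffices in complex Hilbert spaces \cite{B2}. Square-sum conditions for linear forms also appear in the coefficient problem for bounded functions and matrices, in the work of K.~de Leeuw, Y.~Katznelson and J.-P.~Kahane \cite{LKK}, F.~Nazarov \cite{N} and F.~Lust-Piquard \cite{LP}. The polynomial problem was studied in \cite{KK,CPR2}. For $p>2$, the dimension-free condition given in \cite{CPR2} is $\sum a_j<n^{-(n-1)}$. We prove that, in all the spaces covered by \eqref{new}, it is enough to assume
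\[
a_1^2+\dots+a_n^2\le c,
\]
where $c>0$ is universal. Apart from the value of $c$, this condition is also necessary.

The main difficulty lies at $p=\infty$, where the norm has no smoothness: a perturbation of size $r$ may increase it by $r$, and we can only afford $r^2$. We therefore move a point $x$ of the ball only in directions adapted to $x$, and we show that a polynomial keeps its size on these directions up to a mean loss of order $r^2$. Section~\ref{s:main} proves both results for $C^*$-algebras in this way. Section~\ref{s:Lp} transfers them to finite $p$, and Section~\ref{s:sharp} deals with sharpness.

\section{Main results}\label{s:main}

We first fix some notation. The symbol $\E$ denotes the average over $z$ in the unit circle. To a $k$-homogeneous polynomial $P$ of norm one we associate the function
\[
u=\frac1k\log|P|.
\]
We write $u_j$ when the polynomial is $P_j$. Clearly $u\le0$ on $B_X$ and $u(\lambda x)=u(x)+\log|\lambda|$. By subharmonicity, $\E\,u(\varphi(z))\ge u(\varphi(0))$ for every polynomial map $\varphi:\zC\to X$. Since $u(x+zy)=u(y+\bar zx)$ for $|z|=1$, it follows that
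\begin{equation}\label{jensen}
\E\,u(x+zy)\ge\max\{u(x),u(y)\}.
\end{equation}

Let $\A$ be a $C^*$-algebra. For $x\in\A$ with $\|x\|<1$ we define
\[
L_x=(1-xx^*)^{1/2},\qquad R_x=(1-x^*x)^{1/2},\qquad I(x)=L_x\,B_\A\,R_x\subset B_\A,
\]
where $L_x$ and $R_x$ are computed in the unitization of $\A$. The set $I(x)$ is the image of $B_\A$ under the derivative at $0$ of the M\"obius transformation sending $0$ to $x$ (see \cite{H}). If $a$ and $b$ belong to the unitization, then
\begin{equation}\label{inclusion}
aa^*\le L_x^2\ \text{ and }\ b^*b\le R_x^2\qquad\Longrightarrow\qquad a\,B_\A\,b\subset I(x),
\end{equation}
because $L_x^{-1}a$ and $bR_x^{-1}$ are contractions. We measure the size of $P$ on $I(x)$ by
\[
W(x)=\sup_{v\in I(x)}u(v),
\]
and we write $W_j$ when the polynomial is $P_j$. By \eqref{inclusion}, $I(x)$ contains $(1-\|x\|^2)B_\A$. Hence
\begin{equation}\label{Wbounds}
\log(1-\|x\|^2)\le W(x)\le0.
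\end{equation}

The next lemma contains all that we need about the geometry of $\A$.

\begin{lemma}\label{step}
Let $\|x\|<1$, $v\in I(x)$ and $0<r<1/2$, and let $\rho\in(1/2,1)$ satisfy $\rho(1-\rho)=r^2$. For $|z|=1$ we have $\|x+rzv\|<1$ and
\begin{equation}\label{lipschitz}
\log(1-2r)\le W(x+rzv)-W(x)\le\log(1+2r).
\end{equation}
Moreover,
\begin{equation}\label{drift}
\E\,W(x+rzv)\ge W(x)+\log\rho.
\end{equation}
\end{lemma}

\begin{proof}
Write $L=L_x$, $R=R_x$, $v=LyR$ with $\|y\|\le1$, and $x'=x+rzv$. Put $w=yx^*$. Using $xR=Lx$ we find
\[
1-x'x'^*=L\,G\,L,\qquad\text{where } G=1-rzw-r\bar zw^*-r^2(yy^*-ww^*).
\]
Let $\alpha=\sqrt\rho$ and $\beta=\sqrt{1-\rho}$, so that $\alpha>\beta$ and $\alpha\beta=r$. Then
\[
(\alpha-\beta zw)(\alpha-\beta zw)^*=1-rzw-r\bar zw^*-\beta^2(1-ww^*).
\]
Since $r\le\beta$ and $0\le yy^*-ww^*\le1-ww^*$, we obtain
\[
1-2r=(\alpha-\beta)^2\le(\alpha-\beta zw)(\alpha-\beta zw)^*\le G\le1+2r.
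\]
In the same way, with $w'=x^*y$, we have $1-x'^*x'=R\,G'R$, where
\[
1-2r\le(\alpha-\beta zw')^*(\alpha-\beta zw')\le G'\le1+2r.
\]
It follows that $\|x'\|<1$, and \eqref{inclusion} gives $(1-2r)I(x)\subset I(x')\subset(1+2r)I(x)$. This proves \eqref{lipschitz}. In particular $W$ is continuous, because $I(x)$ is a neighbourhood of $0$.

Now take any $v_1=Ly_1R\in I(x)$, with $\|y_1\|\le1$, and consider the polynomial map
\[
\varphi(z)=L(\alpha-\beta zw)\,y_1\,(\alpha-\beta zw')R.
\]
The inequalities above and \eqref{inclusion} show that $\varphi(z)\in I(x+rzv)$ for $|z|=1$. Therefore
\[
\E\,W(x+rzv)\ge\E\,u(\varphi(z))\ge u(\varphi(0))=u(v_1)+\log\rho.
\]
Taking the supremum over $v_1$ gives \eqref{drift}.
\end{proof}

\begin{remark}\label{homog}
If $P$ is any polynomial of degree $k$ on $\A$, then $\widetilde P(x,\lambda)=\lambda^kP(x/\lambda)$ defines a $k$-homogeneous polynomial on the $C^*$-algebra $\A\oplus_\infty\zC$. The map $P\mapsto\widetilde P$ respects products, and $\|\widetilde P\|=\|P\|$ by the maximum principle in $\lambda$.
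\end{remark}

To bound a product from below we take one step for each factor. The construction is related to the use of the Schur algorithm for building bounded functions with prescribed lacunary coefficients, as in \cite{F}. Our steps are affine in $z$, which allows us to apply \eqref{jensen}.

\begin{theorem}\label{thm:factor}
Let $P_1,\dots,P_n$ be polynomials of degrees $k_1,\dots,k_n$ on a $C^*$-algebra $\A$. Then
\[
\|P_1\cdots P_n\|\ge(2+2\sigma)^{-\kkk/2}\,M_2\,\|P_1\|\cdots\|P_n\|.
\]
\end{theorem}

\begin{proof}
By Remark~\ref{homog} we may assume that the polynomials are homogeneous. We may also assume that they have norm one and that $n\ge2$. Put $\theta_j=k_j/\kkk$, so that $\sum\theta_j^2=\sigma^2$ and $\theta_j<\sigma$. Define numbers $d_n<\dots<d_0$ by
\[
d_n=\sqrt\sigma,\qquad d_{j-1}=d_j+\frac{\theta_j}{d_j}.
\]
Squaring and summing, we get
\begin{equation}\label{d0}
d_0^2=\sigma+2+\sum_{j=1}^n\frac{\theta_j^2}{d_j^2}\le2+2\sigma.
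\end{equation}
Let $\rho_j=d_j/d_{j-1}$ and $r_j=\sqrt{\theta_j}/d_{j-1}$. Then $\rho_j(1-\rho_j)=r_j^2$, and $\rho_j>1/2$ because $\theta_j<d_j^2$.

For $0\le m\le n$ we set
\[
\Phi_m(x)=\sum_{j\le m}\theta_ju_j(x)+\sum_{j>m}\theta_jW_j(x),\qquad A_m=\sup_{\|x\|<1}\Phi_m(x).
\]
Thus $A_0=\Phi_0(0)=0$ and $A_n=\frac1\kkk\log\|P_1\cdots P_n\|$. Fix $m\ge1$, $\|x\|<1$ and $v\in I(x)$. Using \eqref{jensen} for $j\le m$ and \eqref{drift} for $j>m$, we have
\begin{align*}
A_m&\ge\E\,\Phi_m(x+r_mzv)\\
&\ge\sum_{j<m}\theta_ju_j(x)+\theta_m\big(u_m(v)+\log r_m\big)+\sum_{j>m}\theta_j\big(W_j(x)+\log\rho_m\big).
\end{align*}
Taking the supremum over $v$ and then over $x$ gives
\[
A_m\ge A_{m-1}+\theta_m\log r_m+\sum_{j>m}\theta_j\log\rho_m.
\]
Adding these inequalities, we arrive at
\[
A_n\ge\sum_{j=1}^n\theta_j\log(r_j\,\rho_1\cdots\rho_{j-1})=\sum_{j=1}^n\theta_j\log\frac{\sqrt{\theta_j}}{d_0}=\frac1\kkk\log M_2-\log d_0 .
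\]
The result follows from \eqref{d0}.
\end{proof}

For example, if $P_1,\dots,P_n$ have total degree $k$ in any number of variables, then their supremum norms on the polydisc satisfy
\[
\|P_1\|\cdots\|P_n\|\le(2n+2\sqrt n)^{nk/2}\,\|P_1\cdots P_n\|.
\]

We turn to the plank problem, which requires two more lemmas. The first one provides a reference value for each polynomial.

\begin{lemma}\label{base}
Let $P_1,\dots,P_n$ be norm one homogeneous polynomials on a Banach space $X$, and let $\theta_1,\dots,\theta_n>0$ have sum one. There is $x_0\in B_X$, at which no $P_j$ vanishes, such that
\[
\sum_{j=1}^n\theta_j\big(u_j(x)-u_j(x_0)\big)_+^2\le10\qquad\text{for all } x\in B_X.
\]
\end{lemma}

\begin{proof}
Let $U=\sum\theta_ju_j$. Its supremum on $B_X$ is finite, since $P_1\cdots P_n\ne0$. Choose $x_0\in B_X$ with $U(x_0)\ge\sup_{B_X}U-\min_j\theta_j$. Given $x\in B_X$ and $h>0$, let $\delta$ be the sum of those $\theta_j$ for which $u_j(x)-u_j(x_0)>h$. If $\delta>0$, then $\delta\ge\min_j\theta_j$, and \eqref{jensen} gives
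\[
U(x_0)+\delta(h+\log\delta)\le\E\,U(x_0+\delta zx)\le\sup_{B_X}U+\log(1+\delta)\le U(x_0)+2\delta.
\]
Hence $\delta\le e^{2-h}$. The sum in the statement is therefore at most $\int_0^\infty2h\min\{1,e^{2-h}\}\,dh=10$.
\end{proof}

The second lemma will be applied to the zeros of the polynomials on a complex line.

\begin{lemma}\label{zeros}
Let $\nu$ be a finitely supported positive measure on $\zC\setminus\{0\}$ of mass at most $K$, and put
\[
N(r)=\int\log^+\frac r{|w|}\,d\nu(w),\qquad D(r)=\int\min\Big\{1,\frac r{|w|}\Big\}\,d\nu(w).
\]
Let $0<r_0\le1/4$ and suppose that $N(r)\le Kr\,(r+D(r))$ for all $r\in[r_0,1/4]$. Then $N(r)\le K'r^2$ on the same interval, where $K'$ depends only on $K$.
\end{lemma}

\begin{proof}
In this proof $C$ denotes constants depending only on $K$, and $r\in[r_0,1/4]$. We have
\[
D(r)=r\int_r^\infty\frac{\nu(|w|\le s)}{s^2}\,ds\qquad\text{and}\qquad\nu(|w|\le s)\le\min\{K,N(es)\}.
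\]
From $D\le K$ and the hypothesis we get $N(r)\le Cr\le Cr^{1/2}$. Hence $\nu(|w|\le s)\le Cs^{1/2}$ for all $s\ge r_0$, which gives $D(r)\le Cr^{1/2}$ and then $N(r)\le Cr^{3/2}$. Now $\nu(|w|\le s)\le C\min\{1,s^{3/2}\}$ for all $s\ge r_0$. This gives $D(r)\le Cr$, and finally $N(r)\le Cr^2$.
\end{proof}

In Hilbert spaces, plank theorems can be proved by maximizing a weighted product (see \cite{O,GKP}). The direct analogue here is to maximize $\sum\theta_j(u_j+W_j)$. This only gives $u_j(x)\ge W_j(x)+\log\sqrt{\theta_j}-C$, and a few of the numbers $W_j(x)$ may be very negative. To compensate, we include the weights among the variables, and we force the weight of $P_j$ to grow when $W_j(x)$ decreases. The weights then change whenever $x$ moves, and Lemma~\ref{zeros} absorbs the resulting error.

\begin{theorem}\label{thm:plank}
There is a universal constant $c>0$ with the following property. If $P_1,\dots,P_n$ are polynomials of degrees $k_1,\dots,k_n$ on a $C^*$-algebra $\A$, and $a_1,\dots,a_n\ge0$ satisfy $\sum a_j^2\le c$, then there is $x\in B_\A$ such that
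\[
|P_j(x)|\ge a_j^{k_j}\|P_j\|\qquad\text{for every } j=1,\dots,n.
\]
\end{theorem}

\begin{proof}
We first consider homogeneous polynomials of norm one. Given $\theta_1,\dots,\theta_n>0$ with sum one, we will find $x\in B_\A$ such that
\begin{equation}\label{goal}
|P_j(x)|\ge\big(c_0\sqrt{\theta_j}\big)^{k_j}\qquad\text{for every } j,
\end{equation}
where $c_0\in(0,1)$ is universal. The letter $C$ stands for universal constants which may change from line to line.

\smallskip
\emph{Choice of the point.} Take $x_0$ from Lemma~\ref{base} and put $g_j=u_j-u_j(x_0)$. We call $(x,b)\in\A\times\mathbb R^n$ \emph{admissible} if $\|x\|<1$ and $b_j\ge e^{-2W_j(x)}$ for every $j$. This forces $b_j\ge1$. For admissible pairs we define
\[
J(x,b)=\sum_{j=1}^n\theta_j\big(b_jg_j(x)-b_j^2\big)\in[-\infty,\infty).
\]
Since $g=2g_+-|g|$ and $2bg_+\le2g_+^2+b^2/2$, Lemma~\ref{base} yields
\[
J(x,b)\le20-\sum_{j=1}^n\theta_jb_j\Big(|g_j(x)|+\frac{b_j}2\Big).
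\]
By \eqref{Wbounds}, the pair $(x_0/2,(2,\dots,2))$ is admissible, and $J$ takes there the value $-4-2\log2$. Let $r_0=\frac1{30}\min_j\sqrt{\theta_j}$ and fix an admissible pair with $J(x,b)\ge\sup J-r_0^2$. Then $J(x,b)\ge-6$, so that
\begin{equation}\label{apriori}
\sum_{j=1}^n\theta_jb_j\big(|g_j(x)|+b_j\big)\le52.
\end{equation}
In particular, no $P_j$ vanishes at $x$.

\smallskip
\emph{Perturbation.} Fix $v\in I(x)$ and $r\in[r_0,1/4]$. For $|z|=1$ put
\[
\Delta_j(z)=W_j(x+rzv)-W_j(x),\qquad f_j(z)=u_j(x+rzv)-u_j(x).
\]
Lemma~\ref{step} gives $|\Delta_j|\le4r$ and $\E\,\Delta_j\ge\log\rho\ge-(1-\rho)/\rho\ge-4r^2$. By Taylor's formula, $\E\,e^{-2\Delta_j}\le1+C_1r^2$ for some universal $C_1>0$. Hence the functions
\[
\eta_j=e^{-2\Delta_j}-\E\,e^{-2\Delta_j}+C_1r^2
\]
satisfy
\begin{equation}\label{eta}
1+\eta_j\ge e^{-2\Delta_j},\qquad\E\,\eta_j=C_1r^2,\qquad|\eta_j|\le Cr.
\end{equation}
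The first relation shows that the point $x+rzv$, with the weights $b_j(1+\eta_j(z))$, is an admissible pair for each $z$. The value of $J$ at this pair exceeds $J(x,b)$ by at most $r_0^2\le r^2$. That is,
\[
\sum_{j=1}^n\theta_jb_j\Big((1+\eta_j)f_j+\eta_j\,g_j(x)-b_j(2\eta_j+\eta_j^2)\Big)\le r^2.
\]
Averaging over $z$ and using \eqref{apriori} and \eqref{eta}, we obtain
\begin{equation}\label{averaged}
\sum_{j=1}^n\theta_jb_j\,\E\big[(1+\eta_j)f_j\big]\le Cr^2.
\end{equation}

\smallskip
\emph{Counting zeros.} Let $\nu_j$ be the measure which gives mass $1/k_j$ to each zero of the polynomial $\zeta\mapsto P_j(x+\zeta v)$, counted with multiplicity. It has mass at most one, does not charge $0$ and does not depend on $r$. Factoring this polynomial and applying Jensen's formula, we have
\[
f_j(z)=\int\log\Big|1-\frac{rz}w\Big|\,d\nu_j(w),\qquad\E f_j=\int\log^+\frac r{|w|}\,d\nu_j(w)\ge0.
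\]
The function $\log|1-rz/w|-\log^+(r/|w|)$ has the same distribution as $\log|1-tz|$, where $t=\min\{r/|w|,|w|/r\}$. Its $L_2$ norm is therefore $\big(\sum_{m\ge1}t^{2m}/(2m^2)\big)^{1/2}\le t$. Consequently,
\[
\E|f_j-\E f_j|\le\int\min\Big\{1,\frac r{|w|}\Big\}\,d\nu_j(w).
\]
On the other hand, \eqref{eta} gives
\[
\E\big[(1+\eta_j)f_j\big]=(1+C_1r^2)\,\E f_j+\E\big[\eta_j(f_j-\E f_j)\big]\ge\E f_j-Cr\,\E|f_j-\E f_j|.
\]
Let $\nu=\sum\theta_jb_j\nu_j$, which has mass at most $52$ by \eqref{apriori}. In the notation of Lemma~\ref{zeros}, inequality \eqref{averaged} now implies $N(r)\le Cr(r+D(r))$ for all $r\in[r_0,1/4]$. That lemma yields
\[
\sum_{j=1}^n\theta_jb_j\,\E f_j=N(r)\le Cr^2.
\]
Every term of this sum is nonnegative, and $\E f_j\ge\log r+u_j(v)-u_j(x)$ by \eqref{jensen}. The constant does not depend on $v$, so for each $j$ we may take the supremum over $v\in I(x)$. Since $W_j(x)\ge-\frac12\log b_j$, we get
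\[
u_j(x)\ge\log\frac r{\sqrt{b_j}}-\frac{Cr^2}{\theta_jb_j}\qquad\text{for all $j$ and all } r\in[r_0,1/4].
\]
The number $r=\frac1{30}\sqrt{\theta_jb_j}$ lies in $[r_0,1/4]$, because $b_j\ge1$ and $\theta_jb_j\le52$. This choice gives $u_j(x)\ge\log\sqrt{\theta_j}-C$, which is \eqref{goal}.

\smallskip
\emph{Arbitrary polynomials.} Let $\varepsilon=c_0/\sqrt2$ and $c=\varepsilon^4/2$. If $\sum a_j^2\le c$, we can choose $\theta_j>0$ with sum one and $\varepsilon^2\sqrt{\theta_j}\ge a_j$. On $\A\oplus_\infty\zC$ consider the homogeneous polynomials $Q_j(x,\lambda)=\widetilde P_j(\varepsilon x,\lambda)$. Taking $\lambda=\varepsilon$ we see that $\|Q_j\|\ge\varepsilon^{k_j}\|P_j\|$. We apply \eqref{goal} to the polynomials $Q_j/\|Q_j\|$, with weights $\theta_j/2$, together with the linear form $\lambda$, with weight $1/2$. This provides $(x,\lambda)$ in the unit ball such that $|\lambda|\ge\varepsilon$ and $|Q_j(x,\lambda)|\ge(\varepsilon\sqrt{\theta_j})^{k_j}\|Q_j\|$ for every $j$. Then $y=\varepsilon x/\lambda$ belongs to $B_\A$, and
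\[
|P_j(y)|=|\lambda|^{-k_j}|Q_j(x,\lambda)|\ge\big(\varepsilon^2\sqrt{\theta_j}\big)^{k_j}\|P_j\|\ge a_j^{k_j}\|P_j\|.\qedhere
\]
\end{proof}

\section{The spaces $L_p$ and the Schatten classes}\label{s:Lp}

Let us say that $X$ is a \emph{quotient} of $\A$ if some linear map $\Lambda:\A\to X$ sends $B_\A$ onto $B_X$. Composition with $\Lambda$ preserves norms, degrees and products of polynomials. Hence Theorems~\ref{thm:factor} and~\ref{thm:plank} hold, with the same constants, on every quotient of a $C^*$-algebra. We use this observation to reach the range $2\le p<\infty$.

We write $\Sch_p^N$ for the Schatten class of $N\times N$ matrices, and $q$ for the exponent conjugate to $p$. The next lemma is the dual form of an embedding theorem of M.~Junge \cite{J}, which extends the classical embedding of $\ell_q$ into $L_1$ by stable random variables. We include a proof for the case that we need.

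\begin{lemma}\label{quotient}
For $2\le p<\infty$, the spaces $\Sch_p^N$ and $\ell_p^N$ are quotients of $C^*$-algebras.
\end{lemma}

\begin{proof}
Projection onto the diagonal maps the ball of $\Sch_p^N$ onto that of $\ell_p^N$, so it is enough to consider $\Sch_p^N$. For $p=2$ this is a finite dimensional Hilbert space, and we may project a matrix algebra onto its first row. Suppose then that $1<q<2$. We normalize all traces, which does not change the isometric class of $\Sch_p^N$.

Let $e_m$ be the matrix unit $e_{12}$ placed in the $m$-th factor of the tracial tensor product $\bigotimes_{m\ge1}\mathbb M_2$. These elements are orthogonal in $L_2$. Thus, for a nonnegative sequence $s\in\ell_2$, we may define
\[
\Psi(s)=\Big\|\sum_ms_me_m\Big\|_{L_1}\le\|s\|_2.
\]
The function $\Psi$ is continuous and positively homogeneous. It does not change if we permute the entries of $s$ or delete zero entries.

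Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate one on $(0,\infty)$, defined on a probability space $\Omega$. Splitting the points at $1$, we see that the expectation of $\|(\Gamma_m^{-1/q})_m\|_2$ is at most
\[
\int_0^1t^{-1/q}\,dt+\Big(\int_1^\infty t^{-2/q}\,dt\Big)^{1/2}<\infty.
\]
So the expectation $\kappa$ of $\Psi\big((\Gamma_m^{-1/q})_m\big)$ is finite and positive.

Now let $\mathcal R$ be the tracial von Neumann algebra $\bigotimes_{m\ge1}(\mathbb M_N\otimes\mathbb M_2)$, and let $\pi_m$ be the inclusion of its $m$-th factor. For $f\in\mathbb M_N$ put
\[
Tf=\sum_m\Gamma_m^{-1/q}\,\pi_m(f\otimes e_{12}).
\]
This orthogonal series converges almost surely in $L_2(\mathcal R)$. If $s_1,\dots,s_N$ are the singular values of $f$, then $f\otimes e_{12}$ is unitarily equivalent to $\operatorname{diag}(s_1,\dots,s_N)\otimes e_{12}$. Applying this to the partial sums and passing to the limit, we find that $\|Tf\|_{L_1(\mathcal R)}$ is the average of $\Psi\big((s_{i_m}\Gamma_m^{-1/q})_m\big)$ over independent indices $i_m$, uniformly distributed in $\{1,\dots,N\}$.

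The nonzero numbers $s_{i_m}\Gamma_m^{-1/q}$ form a Poisson process whose mean number of points in $(t,\infty)$ is $\frac1N\sum_is_i^q\,t^{-q}=\|f\|_q^q\,t^{-q}$. The same is true of the numbers $\|f\|_q\Gamma_m^{-1/q}$. Therefore the expectation of $\|Tf\|_{L_1(\mathcal R)}$ equals $\kappa\|f\|_q$. In other words, $T/\kappa$ is a linear isometry of $\Sch_q^N$ into $L_1(\Omega;L_1(\mathcal R))$, the predual of the von Neumann algebra $L_\infty(\Omega)\bar\otimes\mathcal R$. By the Hahn--Banach theorem, its adjoint maps the unit ball of this algebra onto that of $\Sch_p^N$.
\end{proof}

\begin{theorem}\label{thm:Lp}
Let $2\le p\le\infty$, let $X$ be $L_p(\mu)$ or $\Sch_p(H)$, and let $P_1,\dots,P_n$ be polynomials of degrees $k_1,\dots,k_n$ on $X$. Then
\[
\|P_1\cdots P_n\|\ge(2+2\sigma)^{-\kkk/2}\,M_2\,\|P_1\|\cdots\|P_n\|.
\]
Moreover, if $a_1,\dots,a_n\ge0$ satisfy $\sum a_j^2<c$, where $c$ is the constant of Theorem~\ref{thm:plank}, then \eqref{plank} holds for some $x\in B_X$.
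\end{theorem}

\begin{proof}
For $p=\infty$ the space $X$ is a $C^*$-algebra. Let $p<\infty$ and $0<t<1$. By the density of simple functions, or of finite rank operators, there is a subspace $Y\subset X$, isometric to some $\ell_p^N$ or $\Sch_p^N$, such that $P_j|_Y$ has degree $k_j$ and norm at least $t\|P_j\|$ for every $j$. By Lemma~\ref{quotient}, Theorems~\ref{thm:factor} and~\ref{thm:plank} hold on $Y$. Letting $t\to1$ we obtain the first assertion. For the second one, choose $t$ with $\sum(a_j/t)^2\le c$ and use the numbers $a_j/t$ on $Y$.
\end{proof}

Suppose that $\dim L_p(\mu)\ge n$ or $\dim H\ge n$, respectively. Then $X$ contains a $1$-complemented copy of $\ell_p^n$, so the upper bound in \eqref{old} applies. Since $\sigma\le1$, we conclude that
\[
2^{-\kkk}M_2\le M(X,k_1,\dots,k_n)\le M_2\qquad\text{for all } 2\le p\le\infty .
\]

\section{Remarks on the sharpness of the constants}\label{s:sharp}

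We finish by examining how much room is left in these estimates. From now on $\Sch_p$ is the Schatten class of an infinite dimensional Hilbert space. The upper bound below uses anticommuting matrices with random phases, a construction due to J.~Bri\"et, O.~Regev and R.~Saket \cite{BRS} in their study of the noncommutative Grothendieck problem.

\begin{theorem}\label{thm:sharp}
For $2\le p\le\infty$ we have
\[
\frac1{\sqrt{2+2\sigma}}\le\left(\frac{M(\Sch_p,k_1,\dots,k_n)}{M_2}\right)^{1/\kkk}\le2^{\frac1p-\frac12}(1+\sigma).
\]
For $2\le p\le4$, the left-hand side can be replaced by $2^{\frac1p-\frac12}$. In particular, \eqref{limit} holds.
\end{theorem}

\begin{proof}
The first inequality is contained in Theorem~\ref{thm:Lp}. For the second one, put $\theta_j=k_j/\kkk$ and take pairwise anticommuting selfadjoint unitary matrices $\gamma_1,\dots,\gamma_n$. Consider the block diagonal unitaries
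\[
f_j=\bigoplus_{\omega\in\{1,i\}^n}\omega_j\gamma_j\in\mathbb M_N.
\]
We use normalized traces and the associated Schatten norms, so that the linear forms $\psi_j(x)=\tr(f_jx)$ have norm one on $\Sch_p^N$.

Fix unimodular numbers $z_1,\dots,z_n$. Each block $s=\sum\sqrt{\theta_j}\,z_j\omega_j\gamma_j$ of $\sum\sqrt{\theta_j}\,z_jf_j$ satisfies $s^*s+ss^*=2$, and $s^2$ is the scalar $\xi=\sum\theta_jz_j^2\omega_j^2$. Hence $h=s^*s$ satisfies $h(2-h)=|\xi|^2$ and $\tr h=1$. Its eigenvalues are then $1\pm\sqrt{1-|\xi|^2}$, with equal multiplicities, and so
\[
\tr|s|^q\le\tfrac12\big(2^{q/2}+|\xi|^q\big).
\]
The average of $|\xi|^2$ over $\omega$ is $\sigma^2$, since the $\omega_j^2$ are independent signs. As $1\le q\le2$, we get
\[
\Big\|\sum_{j=1}^n\sqrt{\theta_j}\,z_jf_j\Big\|_q\le2^{-1/q}\big(2^{q/2}+\sigma^q\big)^{1/q}\le2^{\frac1p-\frac12}(1+\sigma).
\]
For $\|x\|_p\le1$, the arithmetic-geometric mean inequality gives
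\begin{equation}\label{amgm}
\prod_{j=1}^n\left(\frac{|\psi_j(x)|}{\sqrt{\theta_j}}\right)^{\theta_j}\le\sum_{j=1}^n\sqrt{\theta_j}\,|\psi_j(x)|\le\max_{|z_j|=1}\Big\|\sum_{j=1}^n\sqrt{\theta_j}\,z_jf_j\Big\|_q.
\end{equation}
Since $\Sch_p^N$ is $1$-complemented in $\Sch_p$, the polynomials $P_j=\psi_j^{k_j}$ prove the upper bound.

Now let $2\le p\le4$, and let $\E$ denote the average over independent $z_1,\dots,z_n$ in the unit circle. We claim that, for $y_1,\dots,y_n\in\Sch_p$,
\begin{equation}\label{type}
\Big(\E\,\Big\|\sum_{j=1}^nz_jy_j\Big\|_p^p\Big)^{1/p}\le2^{\frac12-\frac1p}\Big(\sum_{j=1}^n\|y_j\|_p^2\Big)^{1/2}.
\end{equation}
For $p=2$ this is an identity. For $p=4$, expanding the trace gives
\[
\E\,\Big\|\sum z_jy_j\Big\|_4^4=\Big\|\sum y_j^*y_j\Big\|_2^2+\Big\|\sum y_jy_j^*\Big\|_2^2-\sum\|y_j\|_4^4\le2\Big(\sum\|y_j\|_4^2\Big)^2.
\]
The remaining cases follow by complex interpolation. Given norm one homogeneous polynomials $P_j$ and unit vectors $x_j$, put $y=\sum\sqrt{\theta_j}\,z_jx_j$. Applying \eqref{jensen} to $u_j$ in the variable $z_j$, we obtain
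\[
\sum_{j=1}^n\theta_j\big(\log\sqrt{\theta_j}+u_j(x_j)\big)\le\E\sum_{j=1}^n\theta_ju_j(y)\le\frac1\kkk\log\|P_1\cdots P_n\|+\E\log\|y\|_p.
\]
By \eqref{type} and the concavity of the logarithm, the last term is at most $(\frac12-\frac1p)\log2$. It remains to take the supremum over the vectors $x_j$.
\end{proof}

\begin{remark}
The square-sum condition in Theorems~\ref{thm:plank} and~\ref{thm:Lp} cannot be relaxed, for any $p\ge2$ and any choice of degrees. View $\ell_p^n$ as the $L_p$ space of the cyclic group of order $n$ with its Haar probability measure, and let $\psi_1,\dots,\psi_n$ be the Fourier coefficients. They have norm one, and Parseval's identity gives $\sum|\psi_j(x)|^2\le1$ on the unit ball. So \eqref{plank} for $P_j=\psi_j^{k_j}$ forces $\sum a_j^2\le1$.
\end{remark}

\begin{remark}
Some loss with respect to $M_2$ occurs in the commutative case as well. If we use in \eqref{amgm} the coordinate functions $f_j(\omega)=\omega_j$ on the torus $\mathbb T^n$, we get
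\[
M(L_p(\mathbb T^n),k_1,\dots,k_n)\le\Big\|\sum\sqrt{\theta_j}\,\omega_j\Big\|_q^{\kkk}\,M_2<M_2
\]
for $p>2$ and $n\ge2$. We have not determined the asymptotic loss per degree for the commutative $L_p$ spaces with $p>2$. Nor have we determined it for $\Sch_p$ with $4<p<\infty$, where Theorem~\ref{thm:sharp} places it between $2^{-\frac12}$ and $2^{\frac1p-\frac12}$.
\end{remark}

\end{document}
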